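\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*,itemsep=0.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\NilBohr}[1]{\mathrm{Nil}_{#1}\text{-}\mathrm{Bohr}_0}

\title[A short proof that Nil-Bohr sets meet sums with gaps]
{A Short Proof that Nil-Bohr Sets\\ Meet Sums with Bounded Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

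\begin{abstract}
Cao and Zhao proved that the return time sets of a distal system are
$\SG_d^*$ sets whenever its Ellis group has a closed filtration of length
$d$. It follows that $\NilBohr{d}$ sets are $\SG_d^*$ sets, as Host and Kra
had asked. We give a short proof of this theorem in its full generality, by
an induction that spends one residue class modulo $d$ on each step of the
filtration. The proof needs no coding of index sets by paths, no
ultrafilters, and no expansion of iterated commutators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The question of Host and Kra}

The return times of a rotation on a compact group meet the difference set of
every infinite set of integers. Those of a distal system meet the set of
finite sums of every infinite sequence \cite{Furstenberg}. Nilsystems lie
between these two classes, and Host and Kra \cite{HostKra} proposed a matching
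intermediate family of sums, in which the gaps between the indices are bounded.

Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For $d\in\N$, let $\Sd$
consist of the nonempty finite sets $\alpha\subseteq\N$ in which consecutive
elements differ by at most $d$. Given a sequence $P=(p_i)_{i\ge1}$ in $\N$, we
write $p_\alpha=\sum_{i\in\alpha}p_i$ for any finite $\alpha\subseteq\N$, with
$p_\varnothing=0$, and
\[
 \SG_d(P)=\{p_\alpha:\alpha\in\Sd\}.
\]
A subset of $\N_0$ is an \emph{$\SG_d^*$ set} if it meets $\SG_d(P)$ for all
$P$.

A \emph{$d$-step nilsystem} $(X,T)$ is a translation $T$ of a space
$X=G/\Gamma$, where $\Gamma$ is a discrete cocompact subgroup of a $d$-step
nilpotent Lie group $G$. A subset of $\N_0$ is a \emph{$\NilBohr{d}$ set} if it
contains a return time set
\[
 N(x,U)=\{n\in\N_0:T^nx\in U\}
\]
of such a system, where $U$ is a neighbourhood of the point $x$. Huang, Shao
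and Ye \cite{HuangShaoYe} described these sets by means of generalized
polynomials.

Host and Kra showed that $\SG_d^*$ sets are strongly piecewise $\NilBohr{d}$,
and asked whether, in the other direction, $\NilBohr{d}$ sets are $\SG_d^*$
\cite[Theorem~2.10 and Question~2.11]{HostKra}. Konieczny \cite{Konieczny}
proved that they are $\SG_{4d}^*$. The question was settled by Cao and Zhao.

\begin{theorem}[{\cite[Theorem~1.1]{CaoZhao}}]\label{thm:nilbohr}
Let $d\ge1$. If $A$ is a $\NilBohr{d}$ set, then $A$ is an $\SG_d^*$ set.
\end{theorem}

\subsection{The dynamical theorem}

Let $T$ be a homeomorphism of a compact Hausdorff space $X$, and let $E$ be the
closure of $\{T^n:n\in\Z\}$ in $X^X$. When $(X,T)$ is distal, $E$ is a group
under composition \cite{Ellis1969}, called the \emph{Ellis group}. We denote its
identity by $e$ and put $[g,h]=ghg^{-1}h^{-1}$. Cao and Zhao deduce
Theorem~\ref{thm:nilbohr} from their main result, which is the following. Our
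purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem~1.2]{CaoZhao}}]\label{thm:dynamical}
Let $d\ge1$ and let $(X,T)$ be a compact Hausdorff distal system. Suppose that
its Ellis group has closed subgroups
\begin{equation}\label{eq:filtration}
 E=E_1\supseteq\cdots\supseteq E_{d+1}=\{e\}
 \quad\text{with}\quad [E_j,E]\subseteq E_{j+1}\quad(1\le j\le d).
\end{equation}
If $U$ is a neighbourhood of a point $x\in X$ and $P$ is a sequence in $\N$,
then $T^{p_\alpha}x\in U$ for some $\alpha\in\Sd$. In other words, $N(x,U)$ is
an $\SG_d^*$ set.
\end{theorem}

Donoso \cite{Donoso} showed that minimal $d$-step nilsystems and their inverse
limits satisfy \eqref{eq:filtration}. Qiu and Zhao \cite{QiuZhao} proved the
converse for minimal metric systems.

\subsection{Strategy of the proof}

Start with the progression $1+d\Z$, add or remove finitely many large indices,
and record the resulting change $q$ in the sum of the $p_i$. As the altered
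indices go to infinity, the limits of $T^q$ form a subgroup of $E$. We obtain a
group $K$ by allowing only alterations that keep all gaps at most $d$, and a
group $F_r$ by allowing arbitrary alterations within the residue classes
$1,\ldots,r$ modulo $d$.

An alteration of the second kind may open large gaps. If $r<d$, we can fill all
of them at once by adding a long piece of the unused class $r+1$. In the limit,
this shows that each $g\in F_r$ has a conjugate in $K\cap F_{r+1}$. The
conjugate differs from $g$ by a commutator, which uses one more residue class
but lies one step deeper in the filtration. The classes and the filtration run
out together, and so
\[
 F_r\cap E_{r+1}\subseteq K\qquad(1\le r\le d).
\]
The case $r=1$ supplies an element of $K$ that cancels the effect of cutting
off the progression at its two ends.

Several ingredients come from \cite{CaoZhao}: the limits $L_r,R_r$ of
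Section~\ref{sec:groups}, the group $K$ (in a different description), the device
of writing a conjugate as a quotient of two elements of $K$, and the reduction
of the theorem to showing that the element $R_1L_1$ of $E_2$ lies in $K$. What
is new is the chain of groups $F_r$ and the induction along it. Cao and Zhao
place $2^{d-1}-1$ conjugates of $R_1L_1$ in $K$ by means of explicit words, and
then expand an iterated commutator in these conjugates. To realize the words,
they code index sets by timed paths in $\{0,1\}^d$ and take tensor products of
ultrafilters. Here each commutator stays in a group $F_r$, so we never need a
word that represents it. The only operation on index sets that we need, apart
from taking distant unions, is to put one progression around one finite set.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} states the results that we quote and derives two
lemmas from them. Section~\ref{sec:blocks} contains the combinatorics of gaps,
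and Section~\ref{sec:groups} transfers it to the Ellis group. The induction and
the proofs of both theorems are in Section~\ref{sec:proof}. No result of
\cite{CaoZhao} is assumed.

\section{Ellis groups and filtrations}\label{sec:prelim}

The proof of Theorem~\ref{thm:dynamical} uses two classical theorems. For (a)
see \cite[Theorem~2.5]{HindmanStrauss}, and for (b) see \cite{Ellis1957} or
\cite{Namioka}.

\begin{theorem}[Ellis]\label{thm:ellis}\leavevmode
\begin{enumerate}
\item A nonempty compact Hausdorff semigroup in which all right translations
are continuous contains an idempotent.
\item Let $Z$ be a group with a compact Hausdorff topology for which
multiplication is separately continuous. Then every separately continuous action
of $Z$ on a compact Hausdorff space is jointly continuous.
\end{enumerate}
\end{theorem}

The next result serves only to deduce Theorem~\ref{thm:nilbohr} from
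Theorem~\ref{thm:dynamical}.

\begin{theorem}[{Donoso \cite[Theorem~1.1]{Donoso}}]\label{thm:donoso}
Let $E_1$ be the Ellis group of a minimal $d$-step nilsystem, and let $E_{j+1}$
be the smallest closed subgroup containing $[E_j,E_1]$. Then $E_{d+1}=\{e\}$.
\end{theorem}

From now on $(X,T)$ is as in Theorem~\ref{thm:dynamical}. Multiplication in $E$
need not be continuous, but $g\mapsto T^ngh$ is continuous for all $n\in\Z$ and
$h\in E$. Thus, for $S\subseteq E$ and closed $D\subseteq E$,
\begin{equation}\label{eq:limit}
 T^nSh\subseteq D\quad\Longrightarrow\quad T^n\,\overline S\,h\subseteq D.
\end{equation}
In a product of powers of $T$, we may therefore pass to the limit one factor at
a time, from right to left.

\begin{lemma}\label{lem:subgroup}
Every nonempty closed subsemigroup $S$ of $E$ is a subgroup.
\end{lemma}

\begin{proof}
For $g\in S$, the set $Sg$ is a compact subsemigroup of $E$. By
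Theorem~\ref{thm:ellis}(a) it contains an idempotent, which must be $e$. Hence
$g^{-1}\in S$.
\end{proof}

\begin{lemma}\label{lem:E2}
If $(L,R)$ lies in the closure of $\{(T^{-n},T^n):n\in\Z\}$ in $E\times E$, then
$RL\in E_2$.
\end{lemma}

\begin{proof}
Each $E_j$ is normal by \eqref{eq:filtration}. It suffices to show that $E/E_2$,
with the quotient topology, is Hausdorff and has jointly continuous
multiplication. Indeed, $\{(g,h):hg\in E_2\}$ is then a closed set containing all
the pairs $(T^{-n},T^n)$.

We divide by one central subgroup at a time, as in \cite[Section~5]{Donoso}. Let
$1\le j\le d$ and suppose that $H=E/E_{j+1}$ is Hausdorff, as it is for $j=d$.
The group $H$ is compact, its right translations are continuous, and
$Z=E_j/E_{j+1}$ is a compact central subgroup. Since $zh=hz$, multiplication
$Z\times H\to H$ is separately continuous, hence jointly continuous by
Theorem~\ref{thm:ellis}(b). The equivalence relation $\{(h,zh):h\in H,\ z\in Z\}$
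on the compact Hausdorff space $H$ is therefore closed, so $H/Z=E/E_j$ is
Hausdorff. The argument thus applies to $j=d,d-1,\ldots,1$ in turn. For $j=1$ we
have $Z=H=E/E_2$, which gives the claim.
\end{proof}

\section{Sums with gaps and blocks in residue classes}\label{sec:blocks}

This section describes the alterations of $1+d\Z$ that keep its gaps at most
$d$, and shows how they produce members of $\Sd$.

Fix a sequence $P$ and put $B=1+d\Z$. A finite, possibly empty, set
$\gamma\subseteq\N$ alters $B$ to the symmetric difference $B\triangle\gamma$.
The corresponding change in the sum is
\[
 q_\gamma=p_{\gamma\setminus B}-p_{\gamma\cap B},
\]
which is additive over disjoint unions. A \emph{window} is a set of $d$
consecutive integers. We call $\gamma$ \emph{safe} if $B\triangle\gamma$ meets
every window. In particular, the empty set is safe.

For $1\le r\le d$, an \emph{$r$-block} is a set of the form
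\[
 I_r(a,b)=\{r+kd:a\le k<b\},\qquad 0\le a<b.
\]
A block $I$ \emph{surrounds} $\gamma$ if $\min I<i<\max I$ for all $i\in\gamma$.

\begin{lemma}\label{lem:blocks}
Let $\gamma$ and $\gamma'$ be finite subsets of $\N$.
\begin{enumerate}
\item If $\gamma$ and $\gamma'$ are safe and no window meets both, then
$\gamma\cup\gamma'$ is safe.
\item If $2\le r\le d$ and an $r$-block $I$ surrounds $\gamma$ and is disjoint
from it, then $I\cup\gamma$ is safe and $q_{I\cup\gamma}=p_I+q_\gamma$.
\item If $\gamma$ is safe and a $1$-block $I$ surrounds it, then
$I\triangle\gamma\in\Sd$ and $p_{I\triangle\gamma}=p_I+q_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On each window, $B\triangle(\gamma\cup\gamma')$ agrees with
$B\triangle\gamma$ or with $B\triangle\gamma'$.

For the other two parts, let $J=[\min I,\max I]$.

(b) Since $I\cap B=\varnothing$, we have $q_I=p_I$, and the set
$B\triangle(I\cup\gamma)$ contains both $I$ and $B\setminus J$. A window that
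meets $J$ either lies inside $J$ or contains an endpoint of $J$, and in both
cases it meets $I$. Any other window meets $B\setminus J$.

(c) Here $I=B\cap J$, so $I\triangle\gamma=(B\triangle\gamma)\cap J$. This set
contains $\min I$. If two consecutive elements of it differed by more than $d$, a
window between them would miss $B\triangle\gamma$. The formula for the sum holds
because $\gamma\cap I=\gamma\cap B$.
\end{proof}

\section{Compact subgroups of the Ellis group}\label{sec:groups}

We now let the alterations go to infinity. Part (a) of Lemma~\ref{lem:blocks}
will give a group, and parts (b) and (c) will give two inclusions.

For a family $\cA$ of finite subsets of $\N$, define
\[
 D_N(\cA)=\overline{\{T^{q_\gamma}:\gamma\in\cA,\ \gamma\subseteq(N,\infty)\}},
 \qquad \Lim\cA=\bigcap_{N\in\N}D_N(\cA).
\]
Let $\cK$ be the family of safe sets. For $1\le r\le d$, let $\cF_r$ be the
family of all finite subsets of $\N\cap(\{1,\ldots,r\}+d\Z)$. Put
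\[
 K=\Lim\cK,\qquad F_r=\Lim\cF_r.
\]
The next proof is the standard argument for tails of finite sums; compare
\cite[Lemma~5.11]{HindmanStrauss}.

\begin{lemma}\label{lem:groups}
The sets $K$ and $F_1\subseteq\cdots\subseteq F_d$ are subgroups of $E$.
\end{lemma}

\begin{proof}
Let $\cA$ be $\cK$ or $\cF_r$. The set $\Lim\cA$ is closed, and it contains $e$
because $\varnothing\in\cA$. By Lemma~\ref{lem:subgroup}, it suffices to show
that $gh\in D_N(\cA)$ whenever $g,h\in\Lim\cA$ and $N\in\N$.

Take $\gamma\in\cA$ with $\gamma\subseteq(N,\infty)$, and choose $M>N$ with
$\gamma\subseteq(N,M]$. If $\gamma'\in\cA$ and $\gamma'\subseteq(M+d,\infty)$,
then $\gamma\cup\gamma'\in\cA$. This is clear for $\cF_r$, and it is
Lemma~\ref{lem:blocks}(a) for $\cK$. Hence
$T^{q_\gamma}T^{q_{\gamma'}}\in D_N(\cA)$. Varying $\gamma'$ and using
\eqref{eq:limit}, we get $T^{q_\gamma}h\in D_N(\cA)$. Varying $\gamma$ then
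gives $gh\in D_N(\cA)$.
\end{proof}

For $1\le r\le d$, let $s_r(n)=\sum_{0\le k<n}p_{r+kd}$, so that
\[
 p_{I_r(a,b)}=s_r(b)-s_r(a).
\]
Choose a cluster point $(L_r,R_r)$ of the sequence
$(T^{-s_r(n)},T^{s_r(n)})_{n\ge1}$ in the compact space $E\times E$.

\begin{lemma}\label{lem:surround}
Let $\cA$ be a family of finite subsets of $\N$, and let $g\in\Lim\cA$,
$1\le r\le d$ and $N\in\N$. Then $L_rgR_r$ lies in the closure $D$ of
\[
 \{T^{p_I+q_\gamma}:\gamma\in\cA,\ I\subseteq(N,\infty)
   \text{ is an $r$-block surrounding }\gamma\}.
\]
\end{lemma}

\begin{proof}
Take $a\ge N$ and $\gamma\in\cA$ with $\gamma\subseteq(r+ad,\infty)$. For all
large $b$ the block $I_r(a,b)$ surrounds $\gamma$, so
\[
 T^{-s_r(a)}\,T^{q_\gamma}\,T^{s_r(b)}\in D.
\]
Apply \eqref{eq:limit} three times, varying first $b$, then $\gamma$, and then
$a$. This gives in turn
\[
 T^{-s_r(a)}T^{q_\gamma}R_r\in D,\qquad
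 T^{-s_r(a)}gR_r\in D,\qquad L_rgR_r\in D.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:inclusions}
The following hold.
\begin{enumerate}
\item $R_1L_1\in F_1$.
\item $L_rF_{r-1}R_r\subseteq K\cap F_r$ for $2\le r\le d$.
\item $L_1KR_1\subseteq\overline{\{T^{p_\alpha}:\alpha\in\Sd\}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $N\le a<b$, the block $I=I_1(a,b)$ belongs to $\cF_1$ and has
$q_I=-p_I$. Hence $T^{s_1(a)}T^{-s_1(b)}\in D_N(\cF_1)$. Varying $b$ and then
$a$, we obtain $R_1L_1\in D_N(\cF_1)$ for every $N$.

(b) Let $g\in F_{r-1}$ and apply Lemma~\ref{lem:surround} with $\cA=\cF_{r-1}$.
For each pair $I,\gamma$ occurring there, $I$ and $\gamma$ use different residue
classes and so are disjoint. By Lemma~\ref{lem:blocks}(b), $I\cup\gamma$ is safe
and $p_I+q_\gamma=q_{I\cup\gamma}$. Also $I\cup\gamma$ belongs to $\cF_r$ and is
contained in $(N,\infty)$. Thus $L_rgR_r\in D_N(\cK)\cap D_N(\cF_r)$ for every
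$N$.

(c) Apply Lemma~\ref{lem:surround} with $\cA=\cK$ and $r=1$, and use
Lemma~\ref{lem:blocks}(c).
\end{proof}

\section{Induction on the filtration and recurrence}\label{sec:proof}

We first carry out the induction described in the introduction. Its last case
gives Theorem~\ref{thm:dynamical}, which we then apply to nilsystems.

\begin{lemma}\label{lem:induction}
For $1\le r\le d$ we have $F_r\cap E_{r+1}\subseteq K$.
\end{lemma}

\begin{proof}
We use downward induction on $r$. The case $r=d$ holds because $E_{d+1}=\{e\}$.
Assume the statement for some $r\ge2$, and let $g\in F_{r-1}\cap E_r$. By
Proposition~\ref{prop:inclusions}(b), the group $K\cap F_r$ contains $L_rR_r$ and
$L_rgR_r$. It therefore contains
\[
 h=(L_rR_r)^{-1}(L_rgR_r)=R_r^{-1}gR_r.
\]
Since $g,h\in F_r$ and $g\in E_r$,
\[
 gh^{-1}=[g,R_r^{-1}]\in F_r\cap E_{r+1}\subseteq K.
\]
Hence $g=(gh^{-1})h\in K$.
\end{proof}

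\begin{proof}[Proof of Theorem~\ref{thm:dynamical}]
By Proposition~\ref{prop:inclusions}(a) and Lemma~\ref{lem:E2}, we have
$R_1L_1\in F_1\cap E_2$. Lemma~\ref{lem:induction} places this element, and hence
its inverse, in the group $K$. Proposition~\ref{prop:inclusions}(c) now gives
\[
 e=L_1(R_1L_1)^{-1}R_1\in\overline{\{T^{p_\alpha}:\alpha\in\Sd\}}.
\]
The set $\{g\in E:gx\in U\}$ is a neighbourhood of $e$, so it contains
$T^{p_\alpha}$ for some $\alpha\in\Sd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilbohr}]
Let $A\supseteq N(x,U)$, where $U$ is a neighbourhood of a point $x$ in a
$d$-step nilsystem. Nilsystems are distal, and the orbit closure $Y$ of $x$ is
isomorphic to a minimal $d$-step nilsystem \cite{AGH,Leibman}. By
Theorem~\ref{thm:donoso}, the Ellis group of $Y$ satisfies
\eqref{eq:filtration}. Theorem~\ref{thm:dynamical} shows that
$N(x,U\cap Y)=N(x,U)$ is an $\SG_d^*$ set, and so is its superset $A$.
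\end{proof}

\end{document}
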